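\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Relative criticality and coverings\\ preserving the bottom of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polymerakis proved that a covering of a normal covering space preserves the bottom of the spectrum exactly when it is relatively amenable, under an assumption on the essential spectrum of the base. We remove normality and replace this assumption by a weaker one, the absence of a certain Hardy inequality. We show that the new assumption is necessary as well as sufficient for large classes of coverings, among them the universal coverings of all Riemannian surfaces with non-amenable fundamental group. As an application, we prove that a negatively curved, locally symmetric space with non-amenable fundamental group is spectrally-tight if and only if the inequality $\Delta u\geq u^2$ has no positive solution on it.
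\end{abstract}

\section{Introduction}

The bottom of the spectrum of a Schr\"odinger operator cannot decrease when the operator is lifted to a covering space. Since the work of Brooks \cite{Br}, the case of equality has been tied to amenability. Amenable coverings preserve the bottom of the spectrum \cite{BMP}, and the converse holds if the bottom of the spectrum on the base lies below the essential spectrum \cite{P2}. We refer to \cite{BP} for a survey.

A relative version was found by Polymerakis \cite{P1}. Throughout the paper, $p\colon M_2\to M_1$ and $q\colon M_1\to M_0$ are Riemannian coverings, $r=q\circ p$, and $S_1$, $S_2$ are the lifts of a Schr\"odinger operator $S_0=\Delta+V$ on $M_0$, where $\Delta=-\dive\nabla$. The covering $p$ is \emph{$q$-amenable} if $q_*\pi_1(M_1)$ acts amenably on the fiber of $r$. By \cite[Theorem 1.1]{P1}, if $q$ is normal, then $q$-amenability implies $\lambda_0(S_2)=\lambda_0(S_1)$, and the converse is true provided that
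\begin{equation}\label{gap}
\lambda_0(S_2)<\lambda_0^{\ess}(S_0).
\end{equation}
This assumption is restrictive. It fails for the Laplacian whenever $M_0$ is an infinite sheeted, normal covering space of a closed manifold, and also for the universal covering of a non-compact hyperbolic manifold of finite volume. Our aim is to find the assumption that is actually needed.

For a compact domain $K\subset M_1$, let $K^q$ be the union of the images of all continuous maps $\iota\colon K\to M_1$ with $q\circ\iota=q$. We call $S_2$ \emph{$q$-critical} if there are no $K$ and $c>0$ such that
\begin{equation}\label{hardy}
\langle S_2f,f\rangle-\lambda_0(S_2)\|f\|^2\geq c\int_{p^{-1}(K^q)}f^2\quad\text{for all }f\in C_c^\infty(M_2).
\end{equation}
If $q$ is normal, then $p^{-1}(K^q)=r^{-1}(q(K))$. The condition then says that no such inequality holds over a compact domain of $M_0$, and it depends only on $r$ and $S_0$. In this case we say that $S_2$ is \emph{critical over $M_0$}. For $r=\mathrm{id}$, this is the classical notion of criticality of $S_0-\lambda_0(S_0)$.

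\begin{theorem}\label{main}
Let $p$ and $q$ be arbitrary Riemannian coverings as above.
\begin{enumerate}
\item[(i)] The equality $\lambda_0(S_2)=\lambda_0(S_1)$ holds whenever $p$ is $q$-amenable.
\item[(ii)] If this equality holds and $S_2$ is $q$-critical, then $p$ is $q$-amenable.
\end{enumerate}
\end{theorem}

We will see that (\ref{gap}) implies criticality over $M_0$, so that Theorem \ref{main} contains \cite[Theorem 1.1]{P1}. Its proof adapts the main estimate of \cite{P1}. For non-normal subgroups, relative amenability appears in \cite{CaM} as relative co-amenability, and a result of Kesten type for graphs is proved in \cite{F}.

The main point of the paper is that criticality cannot be weakened. In the following situations it is the exact condition, for each individual operator. The WPD property is recalled in Section \ref{deep}.

\begin{theorem}\label{optimal}
Let $r\colon M_2\to M_0$ be a normal Riemannian covering with non-amenable deck transformation group $\Gamma$, and $S_0$ a Schr\"odinger operator on $M_0$. Assume one of the following:
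\begin{enumerate}
\item[(a)] $\Gamma$ acts on a Gromov hyperbolic geodesic space with a loxodromic WPD element, and for some compact $K\subset M_0$ the stabilizer of each component of $r^{-1}(M_0\smallsetminus K)$ has bounded orbits in that space.
\item[(b)] $M_0$ is a surface and $M_2$ is simply connected.
\item[(c)] $M_2$ is isometric to the universal covering space of a closed, negatively curved manifold, and $S_0=\Delta$.
\end{enumerate}
Then $S_2$ is critical over $M_0$ if and only if the implication
\begin{equation}\label{implication}
\lambda_0(S_2)=\lambda_0(S_1)\ \Longrightarrow\ p\text{ is $q$-amenable}
\end{equation}
holds for every factorization $r=q\circ p$ with $q$ normal.
\end{theorem}

In (a) and (b) the potential and the metric are arbitrary, and the metric need not be complete. Condition (a) holds, for instance, for universal coverings of connected sums of two non-simply connected manifolds of dimension at least three, by the action on the Bass--Serre tree. In (b) and (c) there is no finiteness assumption on $M_0$. The equivalence is false for general coverings, and Examples \ref{ex1} and \ref{ex2} show that neither half of (a) can be omitted.

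Following \cite{P1}, a Riemannian manifold $M$ with universal covering space $\tilde M$ is \emph{spectrally-tight} if every other normal covering space $M'$ of $M$ satisfies $\lambda_0(M')<\lambda_0(\tilde M)$. The first part of the next corollary extends \cite[Theorem 1.2]{P1} from closed manifolds to their parabolic (that is, recurrent) covering spaces.

\begin{corollary}\label{tight}
\begin{enumerate}
\item[(i)] A parabolic Riemannian covering space $M$ of a closed manifold is spectrally-tight if and only if $\pi_1(M)$ has no non-trivial, amenable normal subgroup.
\item[(ii)] Let $M$ be a Riemannian surface, or a Riemannian manifold with $\tilde M$ as in (c). If $\pi_1(M)$ is non-amenable, then $M$ is spectrally-tight if and only if the Laplacian of $\tilde M$ is critical over $M$.
\end{enumerate}
\end{corollary}

For locally symmetric spaces of rank one, criticality can be read off from a semilinear inequality on $M$ itself.

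\begin{theorem}\label{LE}
Let $M$ be a complete, negatively curved, locally symmetric space with non-amenable fundamental group. Then $M$ is spectrally-tight if and only if there is no positive $u\in C^2(M)$ with $\Delta u\geq u^2$.
\end{theorem}

If $\pi_1(M)$ is amenable and non-trivial, then $M$ is not spectrally-tight. So this characterizes spectral-tightness for all complete, negatively curved, locally symmetric spaces.

\begin{corollary}\label{growth}
Let $M$ be as in Theorem \ref{LE}, with heat kernel $k_t$, and let $x_0\in M$.
\begin{enumerate}
\item[(i)] If $\operatorname{vol}B(x_0,R)=O(R^4\ln R)$ as $R\to\infty$, then $M$ is spectrally-tight.
\item[(ii)] If $\int_1^\infty t\sup_x k_t(x_0,x)\,dt<\infty$, then $M$ is not spectrally-tight.
\end{enumerate}
In particular, if $M$ is a normal covering space of a closed manifold, then it is spectrally-tight if and only if its deck transformation group has polynomial growth of degree at most four.
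\end{corollary}

The closest earlier results concern critical exponents of normal subgroups of Kleinian groups. The strict lower bound of Jaerisch \cite{J} for groups of divergence type implies that non-elementary, parabolic, real hyperbolic manifolds are spectrally-tight. In the other direction, Bonfert-Taylor, Matsuzaki and Taylor \cite{BMT} constructed normal covering spaces of hyperbolic surfaces whose bottom of spectrum approaches the maximal value. In Theorem \ref{optimal} the maximal value has to be attained. We do not know whether the last statement of Corollary \ref{growth} persists in variable negative curvature.

Section \ref{prelim} collects preliminaries. Section \ref{crit} treats criticality and Theorem \ref{main}. In Section \ref{deep} we construct the normal subgroups that are used in Section \ref{nec} to prove Theorem \ref{optimal}. The results on spectral-tightness are proved in Section \ref{sectight}.

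\section{Preliminaries}\label{prelim}

Manifolds are connected and have no boundary unless we say otherwise. Compact domains are connected and smoothly bounded. We often use the same letter for a function and its lifts. The facts in this section can be found in \cite{BP} and \cite[Section 2]{P1}.

A Schr\"odinger operator on $M$ is an operator $S=\Delta+V$, with $V$ smooth, which is bounded from below on $C_c^\infty(M)$. Spectral notions refer to its Friedrichs extension. The number $\lambda_0(S)$ is the largest one for which the form
\[
\E_S(f)=\int_M\big(|\nabla f|^2+(V-\lambda_0(S))f^2\big)
\]
is non-negative on $C_c^\infty(M)$, or equivalently on $\Lip_c(M)$. Moreover, $\lambda_0^{\ess}(S)$ is the supremum of $\lambda_0(S,M\smallsetminus K)$ over compact $K\subset M$. There is a positive $\varphi$ with $S\varphi=\lambda_0(S)\varphi$, and any such function satisfies
\begin{equation}\label{ground}
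\E_S(u\varphi)=\int_M|\nabla u|^2\varphi^2\quad\text{for }u\in C_c^\infty(M).
\end{equation}
If $S$ is a lift under a Riemannian covering, then $|\nabla\ln\varphi|$ is bounded on the preimage of each compact subset of the base. This follows from the local gradient estimate on evenly covered balls.

An action of a group on a countable set is amenable if it has an invariant mean. A covering is amenable if its monodromy action is.

\begin{theorem}[{\cite{BMP}, \cite[Theorem 2.9, Corollary 2.11]{P1}}]\label{known}
Let $\hat p\colon\hat M\to M$ be a Riemannian covering, where $\hat M$ may be disconnected, and let $\hat S$ be the lift of a Schr\"odinger operator $S$. Then $\lambda_0(\hat S)\geq\lambda_0(S)$, with equality if $\hat p$ is amenable. If $\hat p$ is not amenable, then there are a compact domain $K\subset M$ and $c>0$ with
\begin{equation}\label{neumann}
\int_{\hat p^{-1}(K)}|\nabla u|^2\geq c\int_{\hat p^{-1}(K)}u^2
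\end{equation}
for all compactly supported smooth $u$ on $\hat p^{-1}(K)$, without boundary conditions.
\end{theorem}

If $r$ is normal with deck transformation group $\Gamma$, then its factorizations with $q$ normal are given by $M_1=N\backslash M_2$ for normal subgroups $N$ of $\Gamma$. In this case $p$ is $q$-amenable if and only if $N$ is amenable \cite[Corollary 3.3]{P1}.

\section{Relatively critical operators}\label{crit}

From now on we write $\E=\E_{S_2}$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hat M=\{(x,y)\in M_1\times M_2:q(x)=r(y)\}$, with the metric and the operator $\hat S$ lifted from $M_0$. It covers both $M_1$ and $M_2$. The monodromy action of $\hat p\colon\hat M\to M_1$ is the action of $q_*\pi_1(M_1)$ on the fiber of $r$. Hence, if $p$ is $q$-amenable, Theorem \ref{known} gives
\[
\lambda_0(S_1)\leq\lambda_0(S_2)\leq\lambda_0(\hat S)=\lambda_0(S_1).
\]

Suppose now that $\lambda_0(S_2)=\lambda_0(S_1)$ and that $p$ is not $q$-amenable. Choose $K\subset M_1$ satisfying (\ref{neumann}), and a positive $\varphi$ on $M_1$ with $S_1\varphi=\lambda_0(S_1)\varphi$. For each continuous $\iota\colon K\to M_1$ with $q\circ\iota=q$, the set
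\[
K_\iota=\{(x,y)\in K\times M_2:\iota(x)=p(y)\}
\]
is open and closed in $\hat p^{-1}(K)$, by uniqueness of lifts. So (\ref{neumann}) holds on $K_\iota$. Since $|\nabla\ln\varphi|$ is bounded on $q^{-1}(q(K))$, the ratio of the maximum and the minimum of $\varphi\circ\iota$ is bounded independently of $\iota$. Thus there is $c'>0$ with
\[
\int_{K_\iota}|\nabla u|^2\varphi^2\geq c'\int_{K_\iota}u^2\varphi^2
\]
for all $\iota$ and $u\in C_c^\infty(M_2)$, where the integrands are regarded as functions of $y$.

The projection $\bigsqcup_\iota K_\iota\to p^{-1}(K^q)$ is onto. It is at most $k$-to-one, where $k$ is the maximal number of points of $K$ in a fiber of $q$, because $\iota$ is determined by its value at one point. Summing over $\iota$ and using (\ref{ground}), we obtain (\ref{hardy}) for $f=u\varphi$ with the constant $c'/k$. Therefore $S_2$ is not $q$-critical.
\end{proof}

\begin{lemma}\label{spread}
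If $S_2$ is not critical over $M_0$, then for every compact $K\subset M_0$ there is $c>0$ with $\E(f)\geq c\int_{r^{-1}(K)}f^2$ for all $f\in\Lip_c(M_2)$.
\end{lemma}

\begin{proof}
By approximation it suffices to consider smooth $f$. Call an open set $U\subset M_0$ good if such an inequality holds for $U$. By assumption there is a non-empty good set. If a small ball $B$ meets a good set $U$, then the Poincar\'e inequality gives
\[
\int_Bu^2\leq C\Big(\int_B|\nabla u|^2+\int_{B\cap U}u^2\Big).
\]
A positive solution of $S_2\varphi=\lambda_0(S_2)\varphi$ is constant on each sheet over $B$, up to a uniformly bounded factor. Applying the inequality to $u=f/\varphi$ on each sheet and using (\ref{ground}), we see that $B$ is good. As $M_0$ is connected, the good sets cover $M_0$, and finitely many of them cover $K$.
\end{proof}

Recall that $M_0$ is parabolic if for every compact $K\subset M_0$ there are $\chi\in C_c^\infty(M_0)$, equal to $1$ on $K$, with $\int|\nabla\chi|^2$ arbitrarily small.

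\begin{proposition}\label{suff}
The operator $S_2$ is critical over $M_0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_0(S_2)<\lambda_0^{\ess}(S_0)$.
\item[(ii)] $M_0$ is a parabolic Riemannian covering space of a closed manifold $M$, the operator $S_0$ is lifted from $M$, and $M_2\to M$ is normal.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $S_2$ is not critical over $M_0$, and set $\lambda=\lambda_0(S_2)$.

(i) Choose a compact $D\subset M_0$ and $\varepsilon>0$ with $\lambda_0(S_0,M_0\smallsetminus D)\geq\lambda+\varepsilon$. By Theorem \ref{known}, $\E(f)\geq\varepsilon\|f\|^2$ if $f$ is supported off $r^{-1}(D)$. Take smooth $\chi_1,\chi_2$ on $M_0$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ has compact support $K$ and $\chi_2$ vanishes near $D$. For any $f\in C_c^\infty(M_2)$,
\[
\E(f)=\E(\chi_1f)+\E(\chi_2f)-\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)f^2\geq\varepsilon\|f\|^2-C\int_{r^{-1}(K)}f^2.
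\]
Together with Lemma \ref{spread}, this gives $\E(f)\geq\varepsilon'\|f\|^2$ for some $\varepsilon'>0$, contrary to the definition of $\lambda$.

(ii) Write $M=\Lambda\backslash M_2$ and $M_0=\Gamma\backslash M_2$. For $0<\varepsilon<1$, let $f$ be a real unit vector in the spectral subspace of $S_2$ for $[\lambda,\lambda+\varepsilon]$. Then $\|(S_2-\lambda)^if\|\leq\varepsilon^i$ for all $i$. Local elliptic estimates show that $f$ is smooth and that $\sum_{g\in\Lambda}f(gx)^2\leq C$, with $C$ independent of $x$ and $\varepsilon$.

Let $K\subset M_0$ be a compact set that maps onto $M$, and let $\chi\in C_c^\infty(M_0)$ be equal to $1$ on $K$. Since $M_2$ is complete and $V$ is bounded, Lemma \ref{spread} extends to $H^1(M_2)$. For $f_g=f\circ g$ it gives
\[
c\int_{r^{-1}(K)}f_g^2\leq\E(\chi f_g)=\int\chi^2f_g(S_2-\lambda)f_g+\int|\nabla\chi|^2f_g^2.
\]
Summing over $g\in\Lambda/\Gamma$, we get $c\leq C_\chi\varepsilon+C\int_{M_0}|\nabla\chi|^2$, where $C_\chi$ depends only on $\chi$. Letting $\varepsilon\to0$ contradicts parabolicity.
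\end{proof}

\section{Normal closures of high powers}\label{deep}

Let $\Gamma$ be a non-amenable group acting by isometries on a Gromov hyperbolic geodesic space $X$, and fix $o\in X$. Let $g\in\Gamma$ be a \emph{loxodromic WPD element}. This means that $\tau=\lim_k d(o,g^ko)/k>0$, and that for each $R$ there is $k$ such that only finitely many elements move both $o$ and $g^ko$ by at most $R$. The second condition is automatic for proper actions.

The element $g$ lies in a unique maximal virtually cyclic subgroup $E$ \cite[Lemma 6.5]{DGO}. Passing to a power of $g$, we assume that $\langle g\rangle$ is normal in $E$. The set $A_0=Eo$ has stabilizer $E$, and we call its $\Gamma$-translates \emph{axes}. For an axis $A$, let $\pi_A$ be the set-valued nearest point projection to $A$. For points or non-empty subsets $Y,Z$ of $X$, put
\[
d_A(Y,Z)=\diam\big(\pi_A(Y)\cup\pi_A(Z)\big).
\]
This satisfies the triangle inequality. There is $\theta>0$ with the following properties, for all $x,y\in X$ and distinct axes $A,B$.
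\begin{enumerate}
\item[(P1)] $d_A(x,y)\leq d(x,y)+\theta$ and $\diam\pi_A(B)\leq\theta$.
\item[(P2)] $\min\{d_A(x,B),d_B(x,A)\}\leq\theta$.
\item[(P3)] The axes are the vertices of a connected graph $\mathcal P$ on which $\Gamma$ acts. If a geodesic of $\mathcal P$ from $B$ to $B'$ avoids $A$, then $d_A(B,B')\leq\theta$.
\end{enumerate}
The first part of (P1) holds for all uniformly quasi-convex sets, and the second is part of \cite[Theorem H]{BBF}. Property (P2) follows from (P1), because a shortest geodesic from $x$ to $B$ passes uniformly close to $A$ when $d_A(x,B)$ is large. The graph $\mathcal P$ is the projection complex of Bestvina, Bromberg and Fujiwara; see \cite[Theorem H, Section 3, Lemma 3.18]{BBF} and \cite[Section 2.1]{CM}. From (P2) and the triangle inequality we get, for $A\neq B$,
\begin{equation}\label{either}
d_A(x,y)>2\theta\ \Longrightarrow\ d_B(x,A)\leq\theta\ \text{ or }\ d_B(y,A)\leq\theta.
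\end{equation}

For $n\in\mathbb N$ set $L=n\tau$. To the axis $A=\gamma A_0$ we associate the group $R_A=\gamma\langle g^n\rangle\gamma^{-1}$. Its non-trivial elements move every point by at least $L$, and therefore
\begin{equation}\label{spin}
d_A(x,hx)\geq L\quad\text{for }x\in X,\ h\in R_A\smallsetminus\{1\}.
\end{equation}
Let $N$ be the normal subgroup generated by the $R_A$. As $\Gamma\neq E$, it contains two independent loxodromic elements. Hence it contains a free group of rank two, and is non-amenable.

The next lemma is of Greendlinger type. Its proof is a version of the windmill argument of \cite{DGO} and \cite{CMM}. We include it because we need an error term that does not depend on $L$.

\begin{lemma}\label{green}
Let $L>26\theta$. For $x\in X$ and $h\in N\smallsetminus\{1\}$ there is an axis $A$ with $d_A(x,hx)\geq L-24\theta$. In particular, $d(x,hx)\geq L-25\theta$.
\end{lemma}

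\begin{proof}
We define subgroups $H_i\subset N$ and $H_i$-invariant sets $Y_i\subset X$, starting from $H_0=\{1\}$ and $Y_0=\{x\}$. Let $\mathcal B_i$ be the set of axes $A$ with $R_A\not\subset H_i$ and $\diam\pi_A(Y_i)>2\theta$. Let $H_{i+1}$ be generated by $H_i$ and the $R_A$ with $A\in\mathcal B_i$, and let $Y_{i+1}$ be the $\theta$-neighborhood of $H_{i+1}Y_i$. The $Y_i$ exhaust $X$, so the $H_i$ exhaust $N$. We show by induction that the lemma holds for $h\in H_i$ and that
\begin{equation}\label{ind}
\diam\pi_A(Y_i)\leq10\theta\quad\text{whenever }R_A\not\subset H_i.
\end{equation}
This is clear for $i=0$. Assume it for $i$, and let $h\in H_{i+1}\smallsetminus H_i$.

Since $\mathcal B_i$ is $H_i$-invariant, we can write $h=s_1\cdots s_kv$ with $k\geq1$, $v\in H_i$, $1\neq s_j\in R_{B_j}$, $B_j\in\mathcal B_i$ and $B_j\neq B_{j+1}$. Put $Z_0=Y_i$, and for $1\leq j\leq k$ put
\[
Z_j=s_1\cdots s_jY_i,\qquad A_j=s_1\cdots s_jB_j=s_1\cdots s_{j-1}B_j.
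\]
Then $Z_k=hY_i$ and $A_j\neq A_{j+1}$. The projections of $Z_{j-1}$ and $Z_j$ to $A_j$ have diameter in $(2\theta,10\theta]$, and a non-trivial element of $R_{A_j}$ maps $Z_{j-1}$ to $Z_j$. For $y\in Z_0$ and $z\in Z_k$ we claim that
\begin{equation}\label{chain}
d_{A_j}(y,Z_{j-1})\leq12\theta\quad\text{and}\quad d_{A_j}(z,Z_j)\leq12\theta\qquad(1\leq j\leq k).
\end{equation}
The first inequality is clear for $j=1$. Suppose that it holds for some $j<k$. By (\ref{either}) there are $w,w'\in Z_j$ with $d_{A_j}(w,A_{j+1})\leq\theta$ and $d_{A_{j+1}}(w',A_j)\leq\theta$. By (\ref{spin}) we have $d_{A_j}(y,w)\geq L-12\theta$, so $d_{A_j}(y,A_{j+1})>\theta$. Now (P2) gives $d_{A_{j+1}}(y,A_j)\leq\theta$. Hence $d_{A_{j+1}}(y,w')\leq2\theta$, which proves the first inequality for $j+1$. The second one is symmetric. From (\ref{spin}) and (\ref{chain}) we conclude that
\begin{equation}\label{large}
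d_{A_j}(y,z)\geq L-24\theta>2\theta\qquad(1\leq j\leq k).
\end{equation}
Taking $y=x$ and $z=hx$ proves the lemma for $h$.

It remains to prove (\ref{ind}) for $i+1$. Let $B$ be an axis with $R_B\not\subset H_{i+1}$. This property is $H_{i+1}$-invariant and excludes $B\in\mathcal B_i$. Thus $B$ is none of $A_1,\dots,A_k$, and $\diam\pi_B(uY_i)\leq2\theta$ for all $u\in H_{i+1}$. By (\ref{either}), both $Z_{j-1}$ and $Z_j$ contain a point at $d_B$-distance at most $\theta$ from $A_j$. So consecutive terms of $y,A_1,\dots,A_k,z$ are at $d_B$-distance at most $4\theta$. By (\ref{either}) and (\ref{large}), each term is at $d_B$-distance at most $\theta$ from $y$ or from $z$. It follows that $d_B(y,z)\leq6\theta$. As $h$, $y$, $z$ and $B$ were arbitrary, invariance gives $\diam\pi_B(H_{i+1}Y_i)\leq6\theta$. By (P1), $\diam\pi_B(Y_{i+1})\leq10\theta$.
\end{proof}

For $\gamma,\gamma'\in\Gamma$ define
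\[
\ell(\gamma,\gamma')=\sup_A d_A(\gamma o,\gamma'o)\leq d(\gamma o,\gamma'o)+\theta.
\]
This function is symmetric and left-invariant, and satisfies the triangle inequality. The next proposition gives a fundamental domain for $N$ of which only boundedly many translates meet a large $\ell$-ball. It is essential that the bound does not depend on the radius.

\begin{proposition}\label{domain}
Let $\kappa=3[E:\langle g\rangle]+1$. For every $m>0$ there are a non-amenable normal subgroup $N$ of $\Gamma$ and a map $\nu\colon\Gamma\to N$ such that $\nu(h\gamma)=h\nu(\gamma)$ for $h\in N$, and such that for every $\gamma\in\Gamma$, the map $\nu$ takes at most $\kappa$ values on $\{\gamma':\ell(\gamma,\gamma')\leq m\}$.
\end{proposition}

\begin{proof}
We take $N$ as above, with $n$ large and in particular $L\geq15(m+26\theta)$. Let $N_A$ be the stabilizer of $A$ in $N$. Since $\max_{|j|\leq n/2}d(o,g^jo)/L\to1/2$ as $n\to\infty$, we may assume that every $R_A$-orbit in $A$ is $(3L/5-2\theta)$-dense in $A$. By Lemma \ref{green} we may also assume that $N\cap\langle g\rangle=\langle g^n\rangle$, so that $[N_A:R_A]\leq[E:\langle g\rangle]$. An $R_A$-orbit has at most three points in a closed ball of radius $L$. Hence, for any $a,a'\in A$,
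\begin{equation}\label{count}
\#\{s\in N_A:d(a,sa')\leq L\}\leq\kappa-1.
\end{equation}

\emph{Construction of $\nu$.} Choose a representative $A$ of each $N$-orbit of axes, with $A_0$ among them. Put $A_0^+=o$. For any other representative, let $A^+$ be a neighbor of $A$ in $\mathcal P$ that is closer to the orbit $NA_0$. The \emph{exits} of an axis $B$ are the $hA^+$ with $h\in N$ and $hA=B$. They form an $N_B$-orbit.

Consider the pairs $(Z,B)$, where $B$ is an axis and $Z$ is a point or an axis different from $B$. By the density above, for each pair there is an exit $e(Z,B)$ of $B$ with $d_B(Z,e(Z,B))\leq3L/5$. An element of $N$ that fixes the pair preserves the set $\pi_B(Z)$ of diameter at most $\theta$, and so is trivial by Lemma \ref{green}. We may therefore choose $e$ to be $N$-equivariant.

Given $\gamma\in\Gamma$, put $Z_0=\gamma o$, $Z_1=\gamma A_0$ and $Z_{j+1}=e(Z_{j-1},Z_j)$. We obtain a geodesic $Z_1,\dots,Z_k$ of $\mathcal P$ that ends in $NA_0$, followed by a point $Z_{k+1}\in Z_k\cap No$. Define $\nu(\gamma)\in N$ by $Z_{k+1}=\nu(\gamma)o$. This is unambiguous because $N$ acts freely, and $\nu$ is equivariant. Since $Z_0\in Z_1$ and $Z_{k+1}\in Z_k$, properties (P1) and (P3) give, for $0\leq i\leq j\leq k+1$,
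\begin{equation}\label{bgi}
d_A(Z_i,Z_j)\leq\theta\quad\text{if $A$ is none of }Z_i,\dots,Z_j.
\end{equation}
With the choice of $e$, this shows that $d_A(\gamma o,\nu(\gamma)o)\leq3L/5+2\theta$ for every axis $A$.

\emph{Counting the values.} Fix $\gamma$, and suppose that $\ell(\gamma,\gamma')\leq m$ and $\nu(\gamma')\neq\nu(\gamma)$. By Lemma \ref{green} there is $A$ with $d_A(\nu(\gamma)o,\nu(\gamma')o)\geq L-24\theta$. By the triangle inequality, both $d_A(\gamma o,\nu(\gamma)o)$ and $d_A(\gamma'o,\nu(\gamma')o)$ are at least $2L/5-m-26\theta\geq L/3$. By (\ref{bgi}), $A$ occurs in the sequences of both $\gamma$ and $\gamma'$.

Let $B$ be the first axis in the sequence of $\gamma$ with $d_B(\gamma o,\nu(\gamma)o)\geq L/3$. It does not depend on $\gamma'$. If $B\neq A$, then $A$ comes after $B$, so $d_B(A,\nu(\gamma)o)\leq\theta$ and
\[
d_B(\gamma'o,A)\geq L/3-m-\theta>\theta.
\]
In either case, (\ref{bgi}) shows that $B$ occurs in the sequence of $\gamma'$. The next term $Z'$ of that sequence is an exit of $B$ with $d_B(\gamma o,Z')\leq m+\theta+3L/5\leq L$. By (\ref{count}) there are at most $\kappa-1$ such exits. The pair $(B,Z')$ determines the rest of the sequence, and hence $\nu(\gamma')$.
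\end{proof}

\section{Spectrum in the non-critical case}\label{nec}

One direction of Theorem \ref{optimal} is contained in Theorem \ref{main}. For the other, we assume that $S_2$ is not critical over $M_0$. In particular $M_0$ is non-compact. We have to find a non-amenable normal subgroup $N$ of $\Gamma$ such that $\lambda_0(S_1)\geq\lambda_0(S_2)$ on $M_1=N\backslash M_2$.

\begin{proof}[Proof of Theorem \ref{optimal} in cases (a) and (b)]
We first find an action as in Section \ref{deep} and a compact domain $K\subset M_0$ such that the stabilizer of each component of $r^{-1}(M_0\smallsetminus K)$ has finite $\ell$-diameter. In case (a) it suffices to enlarge the given compact set.

In case (b), endow $M_0$ with an auxiliary complete hyperbolic metric, so that $M_2$ is identified with $X=\mathbb H^2$. Since $\Gamma$ is non-elementary, there is a closed geodesic with a transversal self-intersection. Let $K$ contain it, let $g\in\Gamma$ translate a lift $\sigma$ of it, and take $o\in\sigma$. Another lift $\sigma'$ crosses $\sigma$, and its orthogonal projection $I$ to $\sigma$ is bounded. A component of $r^{-1}(M_0\smallsetminus K)$ misses each line $g^i\sigma'$, so its projection to $\sigma$ cannot contain points on both sides of $g^iI$. Thus the projections of all components to all translates of $\sigma$ have uniformly bounded diameter. This gives the required property.

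We return to the given metric and write $\hat K=r^{-1}(K)$. Choose a small $\varepsilon>0$ and $\chi\in C_c^\infty(M_0)$ with $0\leq\chi\leq1$ and $\chi=1$ on the $2\varepsilon$-neighborhood of $K$. By Lemma \ref{spread} there is $c>0$ with
\begin{equation}\label{chi}
\E(f)\geq c\int_{M_2}\chi^2f^2\quad\text{for }f\in\Lip_c(M_2).
\end{equation}
Let $\rho$ be the $\Gamma$-invariant pseudo-distance on $M_2$ obtained by measuring the lengths of paths with the weight $\chi$. As $\chi$ has compact support in $M_0$, the function $\rho(\cdot,\hat K)$ is bounded. Fix $R>\sup\rho(\cdot,\hat K)$ with $\kappa/R^2\leq c$.

Choose a $\Gamma$-equivariant map $\beta\colon\hat K\to\Gamma$ with $\beta^{-1}(1)$ relatively compact. It takes finitely many values on each compact set. There is $C$ such that $\ell(\beta(x),\beta(y))\leq C$ whenever $x,y\in\hat K$ are at distance at most $\varepsilon$, or lie on the boundary of the same component of $M_2\smallsetminus\hat K$. In the first case this follows from cocompactness. In the second, there are finitely many components modulo $\Gamma$, and the stabilizer of each has finite $\ell$-diameter and acts cocompactly on its boundary.

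Consider a path of $\rho$-length less than $k\varepsilon$ between $x,y\in\hat K$, and cut it into $k$ arcs of $\rho$-length less than $\varepsilon$. An arc that meets $\hat K$ has Riemannian length less than $\varepsilon$. On each such arc, mark the first and the last point in $\hat K$. Consecutive marked points fall under one of the two cases above, so $\ell(\beta(x),\beta(y))\leq2kC$. Hence there is $m$ such that, for $x,y\in\hat K$,
\[
\rho(x,y)\leq3R+1\ \Longrightarrow\ \ell(\beta(x),\beta(y))\leq m.
\]

Take $N$ and $\nu$ from Proposition \ref{domain} for this $m$. For $h\in N$ put
\[
D_h=\{x\in\hat K:\nu(\beta(x))=h\}=hD_1,\qquad\psi_h=\min\big\{1,\,(2-\rho(\cdot,D_h)/R)_+\big\}.
\]
The $\psi_h$ are Lipschitz, with $|\nabla\psi_h|\leq\chi/R$. Every point is at $\rho$-distance less than $R$ from a point of $\hat K$. Hence at each point some $\psi_h$ equals $1$, and on each $\rho$-ball of radius one at most $\kappa$ of them do not vanish identically. The functions $\xi_h=\psi_h/(\sum_{h'}\psi_{h'}^2)^{1/2}$ therefore satisfy, almost everywhere,
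\[
\xi_h=\xi_1\circ h^{-1},\qquad\sum_h\xi_h^2=1,\qquad\sum_h|\nabla\xi_h|^2\leq\sum_h|\nabla\psi_h|^2\leq\frac{\kappa\chi^2}{R^2}\leq c\chi^2.
\]
For $f\in C_c^\infty(M_1)$, the product of $\xi_1$ with the lift of $f$ lies in $\Lip_c(M_2)$, since the family $(\xi_h)$ is locally finite. We insert it into (\ref{chi}) and sum over the fibers of $p$. As $\sum_h\xi_h\nabla\xi_h=0$, we get
\[
\int_{M_1}\big(|\nabla f|^2+(V-\lambda_0(S_2))f^2\big)\geq\int_{M_1}\Big(c\chi^2-\sum_h|\nabla\xi_h|^2\Big)f^2\geq0.
\]
Thus $\lambda_0(S_1)\geq\lambda_0(S_2)$.
\end{proof}

In case (c) the ends of $M_0$ may carry the whole fundamental group, and we use Green functions instead of cut-off functions. Let $X=M_2$ and $\lambda=\lambda_0(X)$. For $\mu\leq\lambda$ put $G_\mu=\int_0^\infty e^{\mu t}k_t\,dt$, where $k_t$ is the heat kernel of $X$. Define $F(x,y)=G_\lambda(x,y)$ if $d(x,y)\geq1$, and $F(x,y)=1$ otherwise. Ledrappier and Lim \cite[Lemma 2.1, Theorem 1.3 and Section 3]{LL} proved that $F$ is finite, decays exponentially in $d(x,y)$, and satisfies the Ancona--Gou\"ezel inequality
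\begin{equation}\label{ancona}
F(x,z)\leq CF(x,y)F(y,z)\quad\text{for }y\in[x,z].
\end{equation}
By the Harnack inequality and the cocompactness of the isometry group of $X$, moving $x$ and $y$ by a bounded distance changes $F(x,y)$ by a bounded factor, and $F/G_\lambda$ is bounded.

Being non-amenable, $\Gamma$ is non-elementary and contains an axial isometry $g$. We take $o$ on the geodesic translated by $g$, and write $|\gamma|=d(o,\gamma o)$ and $F(\gamma)=F(o,\gamma o)$. For $\Phi\colon\Gamma\to[0,\infty)$ and a normal subgroup $N$, let $\|\Phi\|_N\in[0,\infty]$ be the norm of the operator $u\mapsto\sum_\gamma\Phi(\gamma)u(\,\cdot\,\gamma)$ on $\ell^2(N\backslash\Gamma)$. It is monotone in $\Phi$ and submultiplicative under convolution. We omit the index when $N$ is trivial.

\begin{lemma}\label{bounded}
If the Laplacian of $X$ is not critical over $\Gamma\backslash X$, then $\|F\|<\infty$.
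\end{lemma}

\begin{proof}
Let $B$ be a ball about $o$ with disjoint translates. For finitely supported $a\geq0$ on $\Gamma$, put $\phi=\sum a(\gamma)1_{\gamma B}$. Let $\mu<\lambda$ and $f=(\Delta-\mu)^{-1}\phi$. Lemma \ref{spread}, extended to $H^1(X)$, gives
\[
c\|f\|^2_{L^2(\Gamma B)}\leq\langle(\Delta-\mu)f,f\rangle=\langle\phi,f\rangle\leq\|\phi\|\,\|f\|_{L^2(\Gamma B)}.
\]
Hence $\langle\phi,f\rangle\leq\|\phi\|^2/c$. Letting $\mu\uparrow\lambda$, we get $\iint G_\lambda(x,y)\phi(x)\phi(y)\leq\|\phi\|^2/c$. By the properties of $F$, this yields $\sum F(\gamma^{-1}\gamma')a(\gamma)a(\gamma')\leq C\sum a(\gamma)^2$. As the kernel is symmetric and non-negative, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal} in case (c)]
By hyperbolicity, if $d_A(o,\gamma o)$ is large, then $[o,\gamma o]$ passes uniformly close to all points of $A$ between the projections of its endpoints. So there is $\delta>0$ with the following property. For every large $k$ there is $m$ such that any $\gamma$ with $\ell(1,\gamma)>m$ can be written as $\gamma=\alpha g^{\pm k}\alpha'$, where $[o,\gamma o]$ passes within $\delta$ of $\alpha o$ and afterwards within $\delta$ of $\alpha g^{\pm k}o$. By (\ref{ancona}) and the triangle inequality,
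\begin{equation}\label{split}
F(\gamma)\leq C_1F(\alpha)F(g^k)F(\alpha'),\qquad|\alpha|,|\alpha'|\leq|\gamma|-k\tau+3\delta,
\end{equation}
where $C_1$ does not depend on $k$. Put $a=\sqrt\kappa\,\|F\|$ and $b=2C_1F(g^k)$. Fix $k$ so large that $4ab\leq1$ and $k\tau\geq3\delta+1$. Then fix $m$ as above, and take $N$ and $\nu$ from Proposition \ref{domain}.

Let $F'$ be the restriction of $F$ to $T=\{\gamma:\ell(1,\gamma)\leq m\}$, extended by zero. The set $D=\nu^{-1}(1)$ meets each coset $N\gamma$ exactly once. The set $DT$ meets it at most $\kappa$ times, because $h\gamma\in DT$ means that $\nu$ takes the value $h^{-1}$ within $\ell$-distance $m$ of $\gamma$. Given non-negative $u,v\in\ell^2(N\backslash\Gamma)$, we restrict their lifts to $D$ and $DT$, respectively, and find
\[
\sum_{\alpha\in D}\sum_{\gamma\in T}F(\gamma)u(N\alpha)v(N\alpha\gamma)\leq\|F\|\,\|u\|\,\sqrt\kappa\,\|v\|.
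\]
That is, $\|F'\|_N\leq a$.

Let $F_j$ be the restriction of $F$ to $\{|\gamma|<j\}$, extended by zero. By (\ref{split}),
\[
F_{j+1}\leq F'+C_1F(g^k)\;F_j*1_{\{g^k,g^{-k}\}}*F_j,
\]
and so $\|F_{j+1}\|_N\leq a+b\|F_j\|_N^2$. Since $F_0=0$ and $4ab\leq1$, induction gives $\|F_j\|_N\leq2a$ for all $j$. Taking a diagonal matrix coefficient, we obtain $\sum_{h\in N}F(h)\leq2a$.

The heat kernel of $M_1=N\backslash X$ is $k'_t(p(x),p(y))=\sum_{h\in N}k_t(x,hy)$. For $p(x)\neq p(y)$ it follows that
\[
\int_0^\infty e^{\lambda t}k'_t(p(x),p(y))\,dt=\sum_{h\in N}G_\lambda(x,hy)<\infty.
\]
Since $t^{-1}\ln k'_t\to-\lambda_0(M_1)$ pointwise \cite[Chapter 10]{G}, we conclude that $\lambda_0(M_1)\geq\lambda$.
\end{proof}

We close the section with two non-critical operators for which (\ref{implication}) holds for every factorization with $q$ normal.

\begin{example}\label{ex1}
Let $M_0=\Sigma\times\mathbb R^3$, where $\Sigma$ is a closed hyperbolic surface, and let $M_2=\mathbb H^2\times\mathbb R^3$. The Hardy inequality on $\mathbb R^3$ shows that the Laplacian of $M_2$ is not critical over $M_0$. The normal covering spaces of $M_0$ are the products $\Sigma'\times\mathbb R^3$ with $\Sigma'\to\Sigma$ normal, and their bottom of spectrum is $\lambda_0(\Sigma')$. As $\Sigma$ is spectrally-tight \cite[Theorem 1.3]{P1}, so is $M_0$. Here $\Gamma$ has WPD elements, but the condition on the ends in (a) fails.
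\end{example}

\begin{example}\label{ex2}
Take a closed $4$-manifold whose fundamental group is simple and non-amenable \cite{BM}. Let $M_0$ be obtained from it by replacing a ball with a cylinder $S^3\times[0,\infty)$, and let $r$ be the universal covering. The ends then have trivial stabilizers. Choose $K$ and $c$ as in (\ref{neumann}), and a non-zero potential $V$ supported in $K$ with $-c/2\leq V\leq0$. Then $\langle S_2f,f\rangle\geq\frac c2\int_{r^{-1}(K)}f^2$. Since the cylinder lifts to $M_2$, we have $\lambda_0(S_2)=0$, and $S_2$ is not critical over $M_0$. As $M_0$ is parabolic, $\lambda_0(S_0)<0$. So (\ref{implication}) holds for both factorizations of $r$ with $q$ normal.
\end{example}

\section{Spectral-tightness of non-compact manifolds}\label{sectight}

\begin{proof}[Proof of Corollary \ref{tight}]
(i) By Proposition \ref{suff}(ii) and Theorem \ref{main}, a normal subgroup $N$ of $\pi_1(M)$ satisfies $\lambda_0(N\backslash\tilde M)=\lambda_0(\tilde M)$ if and only if it is amenable.

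(ii) The group $\pi_1(M)$ acts freely, properly and non-elementarily on a Hadamard manifold of pinched negative curvature. A non-trivial normal subgroup has the same limit set as $\pi_1(M)$, and is therefore non-amenable. So spectral-tightness is the validity of (\ref{implication}) for all normal $q$, and Theorem \ref{optimal} applies.
\end{proof}

Now let $X$ be a symmetric space of negative curvature, with volume entropy $h$. It has compact quotients, by a theorem of Borel. Its Busemann functions satisfy $|\nabla b|=1$ and $\dive\nabla b=h$, its balls of radius $R$ have volume at most $Ce^{hR}$, and $\lambda_0(X)=h^2/4$. For $d(x,y)\geq1$, the Green functions $G_0(x,y)$ and $G_{h^2/4}(x,y)$ are comparable to $e^{-hd(x,y)}$ and $e^{-hd(x,y)/2}$, respectively \cite{AJ}. The next lemma relates the two.

\begin{lemma}\label{star}
There is $C$ such that for all $w,x,y\in X$,
\[
\int_XG_0(w,z)\,e^{-hd(z,x)}e^{-hd(z,y)}\,dz\leq Ce^{-hP/2},\qquad P=d(w,x)+d(x,y)+d(y,w).
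\]
\end{lemma}

\begin{proof}
The integral over $B(w,1)$ is at most $Ce^{-hd(w,x)-hd(w,y)}\leq Ce^{-hP/2}$. We may thus replace $G_0(w,z)$ by $e^{-hd(w,z)}$. Let $s(z)\leq t(z)$ be the smallest and the largest of the distances from $z$ to the sides of the triangle $wxy$. The Gromov product $(x|y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$ lies between $d(z,[x,y])-C$ and $d(z,[x,y])$. Summing over the three sides gives
\[
d(z,w)+d(z,x)+d(z,y)\geq P/2+s(z)+t(z)-3C.
\]
Let $z_0\in[w,x]$ be the point at distance $(x|y)_w$ from $w$. We have
\[
|d(w,z)-(x|y)_w|=|(w|x)_z+(w|y)_z-(x|y)_z|\leq2t(z).
\]
So the point of $[w,x]$ nearest to $z$ is within $3t(z)$ of $z_0$, and $d(z,z_0)\leq4t(z)$. For integers $1\leq i\leq j$, the points with $s(z)<i$ and $t(z)<j$ therefore lie within distance $i$ of the part of the triangle inside $B(z_0,5j)$. This part consists of at most three segments of length at most $10j$, so these points have volume at most $C'je^{hi}$. It follows that $\int_Xe^{-h(s+t)}\leq C''\sum_{i\leq j}je^{-hj}<\infty$, uniformly in $w,x,y$.
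\end{proof}

\begin{proof}[Proof of Theorem \ref{LE}]
Write $M=\Gamma\backslash X$. By Corollary \ref{tight}(ii), we must show that $\Delta u\geq u^2$ has a positive solution on $M$ if and only if the Laplacian of $X$ is not critical over $M$.

Let $u$ be a positive solution, lifted to $X$. Then $v=\ln(1+u)$ satisfies
\[
\Delta v\geq\frac{u^2}{1+u}+|\nabla v|^2=4\sinh^2(v/2)+|\nabla v|^2\geq v^2+|\nabla v|^2.
\]
Let $b$ be a Busemann function and $\varepsilon=1/(2+2h^2)$, and consider the vector field
\[
Z=\tfrac h2\nabla b-\varepsilon(\nabla v+hv\nabla b).
\]
In $\dive Z-|Z|^2$ the terms $\varepsilon h\langle\nabla v,\nabla b\rangle$ and $\varepsilon h^2v$ cancel, and we are left with
\[
\dive Z-|Z|^2=\frac{h^2}4+\varepsilon\Delta v-\varepsilon^2|\nabla v+hv\nabla b|^2\geq\frac{h^2}4+\frac\varepsilon2v^2.
\]
Here we used $|\nabla v+hv\nabla b|^2\leq(1+h^2)(v^2+|\nabla v|^2)$. For $f\in C_c^\infty(X)$, expanding $\int|\nabla f+fZ|^2\geq0$ and integrating by parts gives
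\[
\int_X|\nabla f|^2\geq\int_X(\dive Z-|Z|^2)f^2\geq\lambda_0(X)\int_Xf^2+\frac\varepsilon2\int_Xv^2f^2.
\]
Since $v$ is positive and $\Gamma$-invariant, the Laplacian is not critical over $M$.

Conversely, suppose that it is not critical over $M$. By Lemma \ref{bounded}, the kernel $e^{-hd(x,y)/2}$ defines a bounded operator on $\ell^2(\Gamma o)$. Its columns are then square-summable, so
\[
U(w)=\sum_{x\in\Gamma o}e^{-hd(w,x)}
\]
is finite. It is also $\Gamma$-invariant and locally Lipschitz. Put $a_w(x)=e^{-hd(w,x)/2}$ for $x\in\Gamma o$, so that $\|a_w\|^2=U(w)$. By Lemma \ref{star},
\[
W(w):=\int_XG_0(w,z)U(z)^2\,dz\leq C\sum_{x,y\in\Gamma o}e^{-hd(x,y)/2}a_w(x)a_w(y)\leq C_2U(w).
\]
A pointwise bound of this form is the usual solvability test for superlinear inequalities; compare \cite{GSV}. Indeed, $W$ is a positive, $\Gamma$-invariant $C^2$ function with $\Delta W=U^2\geq W^2/C_2^2$. Hence $u=W/C_2^2$ descends to a solution on $M$.
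\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
(i) Grigor'yan and Sun \cite{GS} proved that $\Delta u\geq u^\sigma$, with $\sigma>1$, has no positive solution on a complete manifold with $\operatorname{vol}B(x_0,R)=O(R^{2\sigma/(\sigma-1)}(\ln R)^{1/(\sigma-1)})$. We apply this with $\sigma=2$.

(ii) The function $\omega(t)=\sup_xk_t(x_0,x)$ is non-increasing. Put $\eta(t)=\int_t^\infty\omega$ and $a(t)=\int_1^t\eta$. By assumption, $a$ is bounded by some constant $A$. Write $k_t=k_t(x_0,\cdot)$ and set $u=\int_1^\infty a(t)k_t\,dt$. By interior parabolic estimates we may differentiate under the integral. Since $a(1)=0$ and $\omega(t)\to0$, integration by parts gives $\Delta u=\int_1^\infty\eta(t)k_t\,dt$. Therefore
\[
u^2=2\int_1^\infty a(t)k_t\int_t^\infty a(s)k_s\,ds\,dt\leq2A^2\int_1^\infty\eta(t)k_t\,dt=2A^2\Delta u,
\]
and $u/(2A^2)$ is a positive solution.

Finally, let $M$ be a normal covering space of a closed manifold. If its deck transformation group has polynomial growth of degree at most four, then (i) applies. Otherwise, by Gromov's theorem and the Bass--Guivarc'h formula, the growth function of the group is at least $cR^5$. Then $\sup_{x,y}k_t(x,y)=O(t^{-5/2})$ as $t\to\infty$ \cite[Chapters VI and X]{VSC}, and (ii) applies.
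\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJ} J.-Ph. Anker, L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. 9 (1999), 1035--1091.

\bibitem{BMP} W. Ballmann, H. Matthiesen, P. Polymerakis, \emph{On the bottom of spectra under coverings}, Math. Z. 288 (2018), 1029--1036.

\bibitem{BP} W. Ballmann, P. Polymerakis, \emph{Bottom of spectra and coverings}, arXiv:1911.04371.

\bibitem{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem{BMT} P. Bonfert-Taylor, K. Matsuzaki, E. C. Taylor, \emph{Large and small covers of a hyperbolic manifold}, J. Geom. Anal. 22 (2012), 455--470.

\bibitem{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981), 581--598.

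\bibitem{BM} M. Burger, S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000), 151--194.

\bibitem{CaM} P.-E. Caprace, N. Monod, \emph{Relative amenability}, Groups Geom. Dyn. 8 (2014), 747--774.

\bibitem{CM} M. Clay, J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, arXiv:2005.14232.

\bibitem{CMM} M. Clay, J. Mangahas, D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. 157 (2021), 1807--1852.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem{F} M. Fraczyk, \emph{Kesten's theorem for uniformly recurrent subgroups}, arXiv:1801.09132.

\bibitem{G} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP Stud. Adv. Math. 47, 2009.

\bibitem{GS} A. Grigor'yan, Y. Sun, \emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\leq0$ on Riemannian manifolds}, Comm. Pure Appl. Math. 67 (2014), 1336--1352.

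\bibitem{GSV} A. Grigor'yan, Y. Sun, I. Verbitsky, \emph{Superlinear elliptic inequalities on manifolds}, J. Funct. Anal. 278 (2020), 108444.

\bibitem{J} J. Jaerisch, \emph{A lower bound for the exponent of convergence of normal subgroups of Kleinian groups}, J. Geom. Anal. 25 (2015), 298--305.

\bibitem{LL} F. Ledrappier, S. Lim, \emph{Local limit theorem in negative curvature}, Duke Math. J. 170 (2021), 1585--1681; arXiv:1503.04156.

\bibitem{P1} P. Polymerakis, \emph{Normal covering spaces with maximal bottom of spectrum}, arXiv:2110.06070.

\bibitem{P2} P. Polymerakis, \emph{Coverings preserving the bottom of the spectrum}, J. Spectr. Theory 12 (2022), 993--1022.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Tracts in Math. 100, 1992.

\end{thebibliography}

\end{document}
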